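\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\sM}{\mathsf M}
\newcommand{\sA}{\mathsf A}
\newcommand{\sE}{\mathsf E}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\dist}{\operatorname{dist}}

\title{The exact order of the Foldy--Lax error for the acoustic scattering\\ by many small impedance bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

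\begin{abstract}
We study the acoustic scattering by $O(a^{-s})$ Lipschitz bodies of size $a$ in a bounded region of $\mathbb R^3$. Their mutual distances are at least of order $a^t$ and their impedances are of order $a^{-\beta}$. We show that the worst far-field error of the Foldy--Lax approximation, built with the Robin capacities and centres of the bodies, has the exact order $a^\gamma$, where $b=\min\{\beta,1\}$ and
$$\gamma=\min\Big\{3-s,\ 3(1-t)_++(2-b-s)_++\min\big\{1-b,\ (2-b-t-\tfrac23 s)_+\big\}\Big\}.$$
The lower bound holds for all exponents. The upper bound holds except in a range where the lower bound is already as large as the field. We also find the exponent when clustering is restricted. For well spaced bodies, $t=s/3$, the error is the volume fraction $a^{3-s}$, for all $\beta\ge0$ and $s<3$. Challa and Sini obtained $a^{3-s-2\beta}$ for $\beta<1$ and $s\le2-\beta$, and we show that their bound fails for nearly touching bodies. The impedances are arbitrary complex numbers when the coupling is weak. Otherwise they lie in a sector, and for $s\ge2-b$ we keep away from a bounded number of wave numbers.
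\end{abstract}

\section{Introduction and statement of the results}

Let $\Omega\subset\mathbb R^3$ be a bounded open set. Let $B_1,\dots,B_M$ be Lipschitz domains with connected boundaries, uniformly bounded Lipschitz characters, and $B(0,r_0)\subset B_m\subset B(0,1)$. The scatterers are $D_m:=z_m+aB_m$, where $z_m\in\Omega$ and $a$ is small, and $D$ is their union. The plane wave $U^i(x)=e^{i\kappa\theta\cdot x}$, $0<\kappa\le\kappa_{\max}$, produces the total field $U^t=U^i+U^s$ given by
\begin{equation}\label{pb}
(\Delta+\kappa^2)U^t=0\ \text{ in }\mathbb R^3\setminus\overline D,\qquad
\partial_\nu U^t+\lambda_mU^t=0\ \text{ on }\partial D_m,\qquad
\partial_{|x|}U^s-i\kappa U^s=o(|x|^{-1}).
\end{equation}
The normal $\nu$ points out of $D_m$. We put $\Phi_\kappa(x,y):=e^{i\kappa|x-y|}/(4\pi|x-y|)$ and normalize the far field by $U^s(x)=\Phi_\kappa(x,0)U^\infty(\hat x,\theta)+O(|x|^{-2})$, $\hat x=x/|x|$.

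\begin{definition}\label{def}
Let $\beta\ge0$ and $0\le\sigma\le s\le3\min\{t,1\}$. The cluster is of type $(\beta,s,t,\sigma)$ if
\begin{enumerate}
\item $M\le M_{\max}a^{-s}$;
\item $\dist(D_m,D_j)\ge d:=d_{\min}a^t$ for $m\ne j$;
\item $\lambda_m=\lambda_{m,0}a^{-\beta}$ with $\lambda_{m,0}\in\mathbb C$ and $|\lambda_{m,0}|\le\lambda_+$;
\item every ball of radius $a^{(s-\sigma)/3}$ contains at most $M_{\max}a^{-\sigma}$ of the points $z_m$.
\end{enumerate}
The a priori bounds are $\Omega$, $r_0$, the Lipschitz character, $M_{\max}$, $d_{\min}$, $\lambda_+$ and $\kappa_{\max}$.
\end{definition}

The inequality $s\le3\min\{t,1\}$ is the packing bound. For $\sigma=s$ the last item is void, and we have the three-parameter family of \cite{CS}. For $\sigma=0$ the bodies are evenly spread, although neighbours may be very close.

Let $\psi_m$ be harmonic outside $D_m$, with $\partial_\nu\psi_m+\lambda_m\psi_m=0$ on $\partial D_m$ and $\psi_m\to1$ at infinity. Define
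\begin{equation}\label{coef}
C_m:=\int_{\partial D_m}\partial_\nu\psi_m,\qquad
p_m:=\frac1{C_m}\int_{\partial D_m}\big((y-z_m)\partial_\nu\psi_m-\psi_m\nu\big),\qquad
\hat C_m:=\frac{C_m}{1+i\kappa C_m/4\pi},
\end{equation}
with $p_m:=0$ if $\lambda_m=0$. The number $C_m$ is the Robin capacity. We place the point scatterer at $\zeta_m:=z_m+p_m$ if $t<1$, and at $\zeta_m:=z_m$ if $t\ge1$. The vector $p_m$ is $O(a)$. It is real for real $\lambda_m$, and it vanishes if $B_m=-B_m$. At complex points, $U^i$ and $\Phi_\kappa$ are defined by analytic continuation. The Foldy--Lax system and its far field are
\begin{equation}\label{FL}
Q_m+\hat C_m\sum_{j\ne m}\Phi_\kappa(\zeta_m,\zeta_j)Q_j=-\hat C_mU^i(\zeta_m),\qquad
U^\infty_{FL}(\hat x,\theta):=\sum_{m=1}^Me^{-i\kappa\hat x\cdot\zeta_m}Q_m .
\end{equation}
Finally, let $b:=\min\{\beta,1\}$ and
\begin{equation}\label{gamma}
\gamma:=\min\Big\{3-s,\ \ 3(1-t)_++(2-b-s)_++\min\big\{1-b,\ (2-b-t-\tfrac23\sigma)_+\big\}\Big\}.
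\end{equation}

\begin{theorem}\label{main}
Consider a cluster of type $(\beta,s,t,\sigma)$ such that
\begin{equation}\label{range}
t<1,\qquad\text{or}\qquad t\ge1,\quad\beta<1,\quad s\le2+\beta,\quad\gamma>0 .
\end{equation}
Let $\delta>0$ and assume one of the following conditions.
\begin{itemize}
\item[(A)] $\Re(e^{i\alpha}\lambda_{m,0})\le-\lambda_-$ for all $m$, with fixed $|\alpha|<\pi/2$ and $\lambda_->0$, and $\dist(\kappa,\mathcal Z)\ge\delta$. Here $\mathcal Z$ is a set of at most $n_0$ real numbers determined by the cluster. It is empty if $s<2-b$, or if $\kappa_{\max}$ is small enough, or if $\beta\le1$, $s=2-\beta$ and $\Im\lambda_{m,0}\ge\lambda_-$ for all $m$.
\item[(B)] $\beta\le1$, $s\le2-\beta$ and $t+\frac23\sigma\le2-\beta$. If one of these is an equality, then $\lambda_+$ is below a constant depending on the other a priori bounds.
\item[(C)] $\beta<1$, $s=2-\beta$, $t+\frac23\sigma<2-\beta$, $\Im\lambda_{m,0}\ge0$ for all $m$, and $\kappa\ge\delta$.
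\end{itemize}
Then, for $a\le a_0$, the problem \eqref{pb} and the system \eqref{FL} are uniquely solvable, and
\begin{equation}\label{est}
U^\infty(\hat x,\theta)=U^\infty_{FL}(\hat x,\theta)+O(a^\gamma)
\end{equation}
uniformly in $\hat x,\theta\in\mathbb S^2$. The number $a_0$ and the constant in \eqref{est} depend only on the a priori bounds, the exponents, $\alpha$, $\lambda_-$ and $\delta$. The number $n_0$ depends only on the a priori bounds, $\alpha$ and $\lambda_-$.
\end{theorem}

\begin{theorem}\label{lower}
Let $\kappa>0$ and let $(\beta,s,t,\sigma)$ be any exponents allowed in Definition \ref{def}. There are a priori bounds and $c_0>0$ with the following property. For all small $a$ there is a cluster of this type, made of identical bodies with one real negative impedance, for which \eqref{pb} and \eqref{FL} are uniquely solvable and
$$\max_{\hat x,\theta}\big|U^\infty(\hat x,\theta)-U^\infty_{FL}(\hat x,\theta)\big|\ge c_0\,a^\gamma .$$
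\end{theorem}

For $\sigma=s$, the exponents left out of \eqref{range} are those with $t\ge1$ and either $\beta\ge1$ or $s\ge2-\beta$. There $\gamma=(2-b-s)_+$. So the error can be as large as $\min\{1,\sum|C_m|\}$, the natural size of the far field, and the approximation carries no information. The two theorems therefore give the exact range of validity in $(\beta,s,t)$ together with the exact rate.

\begin{remark}\label{rem1}
Theorem \ref{main} also holds for simpler systems, with a larger error. With the points $z_m$ in place of $\zeta_m$, add $O(a^{(\gamma+1-b+(2-b-s)_+)/2})$ to \eqref{est}. If $\beta<1$, and we use the points $z_m$ and the coefficients $-\lambda_m|\partial D_m|$ as in \cite{CS}, add $O(a^{1-\beta+(2-\beta-s)_+})$.
\end{remark}

\begin{remark}\label{rem2}
Let $\beta<1$ and $\kappa>0$. If $s>2-\beta$, or if $t\le1$ and $t+\frac23\sigma>2-\beta$, then \eqref{FL} can be singular however small $\lambda_+$ is. So these two restrictions in {\rm(B)} are needed. If $s\ge2-\beta$, then \eqref{FL} can be singular for impedances in a sector as in {\rm(A)}. So the set $\mathcal Z$ is needed too.
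\end{remark}

We now compare these results with earlier ones. The system goes back to Foldy \cite{F}, and Ramm \cite{R} derived it formally for impedance bodies. The closest result is Theorem 1.2 of Challa and Sini \cite{CS}. It states the error $O(a^{3-s-2\beta})$ for $\beta<1$, $s\le2-\beta$ and $t\ge s/3$. It assumes $|\Re\lambda_{m,0}|\ge\lambda_-$, and restricts the size of the impedances when $s=2-\beta$. For balls, \cite{CS} gives $O(a^{3-s-\beta})$ and allows $\beta=1$.
\begin{enumerate}
\item The proof in \cite{CS} counts the bodies as if they were at distances of order $a^{s/3}$, which is the case $t=s/3$. In this case $\gamma=3-s$, for every shape, every $\beta\ge0$ and every $s<3$. At the density $s=2-\beta$ of effective medium theory, the error $a^{1-\beta}$ becomes $a^{1+\beta}$. One may take $\sigma=0$ here, so by (C) passive impedances need not be small. Even with the uncorrected points $z_m$, Remark \ref{rem1} extends the bound $a^{3-s-\beta}$ from balls to all shapes.
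\item Let $\sigma=0$, $\beta<1$ and $s\le2-\beta$. For $t\le1$ we have $\gamma=\min\{3-s,\ 3-s-2\beta+3(1-t)\}$, and Remark \ref{rem1} confirms the bound of \cite{CS} for the system used there. For $1<t<2-\beta$ we have $\gamma=3-s-2\beta-(t-1)$. The example of Section \ref{case4} applies to that system too, so the bound stated in \cite{CS} fails for these $t$. A term $a^{2-\beta-t}$ appears in the later effective medium estimate of Alsaedi et al.\ \cite{AACKS}, where $s=2-\beta$. We see that it is already present in the Foldy--Lax error.
\item Clustering costs more. If $\sigma=s=2-\beta$ and $t\ge1$, the error need not tend to zero, although the volume fraction does.
\end{enumerate}
For sound-soft bodies, Challa, Mantile and Sini \cite{CMS} go beyond the critical density $s=1$, with an error bound that tends to zero for $s<6/5$ when $t=s/3$. Operator estimates for homogenized Robin problems are given in \cite{KP,BK}.

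Several ideas below are borrowed. Correcting the coefficient for self-interaction and moving the source to a centre of phase are due, for a fixed number of bodies, to Bendali, Cocquet and Tordeux \cite{BCT}. Spreading the point sources over disjoint balls to obtain energy estimates is an idea of Maz'ya and Movchan \cite{MM}. The duality argument in Section \ref{close} is that of Schatz \cite{S}.

Two questions remain open. We have no upper bound when clustering is restricted ($\sigma<s$), $t\ge1$ and $s>2+\beta$. Also, the examples in Remark \ref{rem2} use non-real impedances that may be active. We expect that lossless bodies enclosing a cavity also require the set $\mathcal Z$, but we do not prove it.

Section 2 outlines the proof of Theorem \ref{main} and Section 3 gives the details. Theorem \ref{lower} is proved in Section 4 and the remarks in Section 5. The appendix contains the proof of the stability lemma.

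\section{A brief description of the proof of Theorem \ref{main}}

The capacities are at most of order $c:=a^{2-b}$. The proof has four steps.
\begin{enumerate}
\item One body differs from its point scatterer by a dipole term of order $a^3$ and a quadrupole term of order $ca^2$.
\item We cut off the wave emitted by each body near that body. The Foldy--Lax system, and for $t<1$ the scattering problem, become small perturbations of one Schr\"odinger equation in $\mathbb R^3$. This gives energy estimates that do not deteriorate with $M$.
\item For $t<1$, reciprocity writes the error as a sum of one-body errors. Three quantities result: dipoles driven by the incident wave, quadrupoles driven by the neighbours, and dipoles driven by the other bodies. They are the three terms in \eqref{gamma}.
\item For $t\ge1$ we compare both problems with the Schr\"odinger equation. Extending a function from the thin gaps into the bodies costs a factor $a/d$ in energy, and this is the only loss.
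\end{enumerate}

\section{The detailed proof of Theorem \ref{main}}

\subsection{Notation}\label{not}
We write $\lesssim$ for inequalities up to a constant with the dependence stated in Theorem \ref{main}, and $\approx$ for two-sided ones. All pairings are bilinear. We may assume $d_{\min}\le1$ and $r_0\le1/2$. With $\rho_0:=\min\{r_0/2,1/\kappa_{\max}\}$, put
$$\sM:=a^{-s},\quad N:=a^{-\sigma},\quad\rho:=\rho_0\max\{a,d\},\quad\phi:=\frac{a^3}{\rho^3},\quad\sA:=\min\{1,\sM c\},\quad\eta:=\frac{cN^{2/3}}d,\quad\eta':=\frac{cN^{2/3}}\rho .$$
Then $a^2\le c\le a$, $c/\rho\to0$ under \eqref{range}, and
\begin{equation}\label{agamma}
a^\gamma\approx\sM a^3+\phi\sA\big(c/a+\min\{1,\eta\}\big).
\end{equation}
The geometry enters only through three facts. The bodies are $d$-separated, every ball of radius $L:=(N/\sM)^{1/3}\le1$ contains $O(N)$ centres, and $\sM\rho^3\lesssim1$. The constants below do not otherwise depend on $\sM$, $N$ and $d$.

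The balls $\omega_m:=B(z_m,2\rho)$ are disjoint, and $\omega$ is their union. The set $\tilde\omega:=\bigcup B(z_m,2\rho/\rho_0)$ contains $\omega$ and $D$. Let $\cO'$ be the $10$-neighbourhood of $\Omega$, and let $\cO\Supset\cO'$ be a ball. Tile space by cubes of side $L$. Each cube meets $\tilde\omega$ in a set of volume $O(N\rho^3)$. The H\"older and Sobolev--Poincar\'e inequalities on each cube give
\begin{equation}\label{T}
\|f\|^2_{L^2(\tilde\omega)}\lesssim N^{2/3}\rho^2\|\nabla f\|^2_{L^2(\cO')}+\sM\rho^3\|f\|^2_{L^2(\cO')} .
\end{equation}

On a sphere of radius $R$, the exterior Dirichlet-to-Neumann map $\cN_k$ multiplies the spherical harmonics of degree $l$ by $-(l+1)/R+kh_{l-1}(kR)/h_l(kR)$. The spherical Hankel functions satisfy $|h_{l-1}|\le|h_l|$ on the positive axis for $l\ge0$, and $h_l(x)=(2l-1)h_{l-1}(x)/x-h_{l-2}(x)$. Hence $\cN_k-\cN_0$ has norm at most $k$ in $L^2$. It equals $ik$ on constants, and it is $O(k^2)$ on their orthogonal complement.

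A \emph{regular wave} is a solution of the Helmholtz equation in a ball about $z_m$. An example is $\mathrm j_0:=\sin(\kappa|x-z_m|)/(\kappa|x-z_m|)$.

\subsection{The case of a single obstacle}
Let a regular wave $f$ hit $D_m$ alone, with scattered field $w_m$ and total field $u=f+w_m$. For a second regular wave $g$, set
$$T_m(f,g):=\int_{\partial D_m}(g\,\partial_\nu u-u\,\partial_\nu g),\qquad T_m^\circ(f,g):=\hat C_mf(\zeta_m)g(\zeta_m),\qquad R_m:=T_m-T_m^\circ .$$
By Green's formula, $T_m$ is symmetric and
\begin{equation}\label{wm}
w_m(x)=-T_m(f,\Phi_\kappa(x,\cdot)).
\end{equation}
We also use the functional $\fm(g):=\int_{\partial D_m}\big(g\,\partial_\nu\psi_m-(\psi_m-1)\partial_\nu g\big)$. It satisfies $\fm(1)=C_m$ and $\fm(y-z_m)=C_mp_m$.

\begin{lemma}\label{one}
Let $a$ be small and let one of {\rm(A)}, {\rm(B)}, {\rm(C)} hold. Then $\psi_m$ and $T_m$ are well defined, $|C_m|\lesssim c$, $|p_m|\le K_1a$ for a constant $K_1\ge2$, and
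\begin{equation}\label{cap}
C_m=\int_{\mathbb R^3\setminus D_m}|\nabla\psi_m|^2-\lambda_m\int_{\partial D_m}|\psi_m|^2,\qquad C_m=-\lambda_m|\partial D_m|\big(1+O(a|\lambda_m|)\big).
\end{equation}
Under {\rm(A)}, $\Re(e^{i\alpha}C_m)\gtrsim c$. Let $|f|_k$ be the maximum of $|\nabla^kf|$ on the complex ball $|y-z_m|\le K_1a$, and $[f]:=|f|_0+|f|_1$. With $\vartheta:=(1+i\kappa C_m/4\pi)^{-1}$,
\begin{equation}\label{exp}
T_m(f,g)=\vartheta\big(f(z_m)\fm(g)+g(z_m)\fm(f)-C_mf(z_m)g(z_m)\big)+O(a^3[f][g]).
\end{equation}
If $\zeta_m=z_m+p_m$, then
\begin{equation}\label{R}
|R_m(f,g)|\lesssim a^3[f][g]+ca^2\big(|f|_0|g|_2+|f|_2|g|_0\big).
\end{equation}
\end{lemma}

\begin{proof}
We scale $D_m$ to $B=B_m$ and drop the index. This divides $T$, $\fm$ and $C$ by $a$. Put $k=\kappa a$, $\mu=a\lambda$, $S=\{|y|=2\}$ and $G_0=B(0,2)\setminus\overline B$. The total field solves
$$\fq_k(u,\varphi):=\int_{G_0}(\nabla u\cdot\nabla\varphi-k^2u\varphi)-\mu\int_{\partial B}u\varphi-\int_S(\cN_ku)\varphi=\int_S(\partial_rf-\cN_kf)\varphi .$$
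The form $\fq_0$ is uniformly coercive for the norm $\|u\|_{H^1(G_0)}+|\mu|^{1/2}\|u\|_{L^2(\partial B)}$. Under (A) this holds after multiplication by $e^{i\alpha}$. Under (B) and (C), $|\mu|$ is small and we use the trace inequality. Since $\fq_k-\fq_0=O(k)$, the form $\fq_k$ is coercive too. Green's formula bounds $\partial_\nu u$ in $H^{-1/2}(\partial B)$ by $\|u\|_{H^1(G_0)}$. Hence, with norms on $B(0,2)$,
\begin{equation}\label{bdd}
|T(f,g)|\lesssim\|f\|_{C^1}\|g\|_{C^1}.
\end{equation}

We have $\fq_0(\psi,\varphi)=\frac12\int_S\varphi$ and $\fq_0(\psi-1,\varphi)=\mu\int_{\partial B}\varphi$. So $\|\psi-1\|_{H^1(G_0)}\lesssim\min\{1,|\mu|\}$, and
\begin{equation}\label{mb}
|\fm(g)|\lesssim\min\{1,|\mu|\}\,\|g\|_{C^1}.
\end{equation}
The first formula in \eqref{cap} is Green's identity, and the second follows from $C=-\mu\int_{\partial B}\psi$. Since $\psi\to1$ at infinity, $1\lesssim\int|\nabla\psi|^2+\int_{\partial B}|\psi|^2$. Under (A), this gives $\Re(e^{i\alpha}C)\gtrsim\min\{1,|\mu|\}$. Thus $|C|\approx\min\{1,|\mu|\}$ in all cases, and \eqref{mb} gives the bound on $p$.

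The mean of $\psi$ over $S$ is $1-C/8\pi$. Therefore
$$\fq_k(\vartheta\psi,\varphi)=\vartheta\Big(\frac12-ik+\frac{ikC}{8\pi}\Big)\int_S\varphi+O(k^2\|\varphi\|_{H^1})=\Big(\frac12-ik\Big)\int_S\varphi+O(k^2\|\varphi\|_{H^1}).$$
On the other hand, $\partial_r\mathrm j_0-\cN_k\mathrm j_0=\frac12-ik+O(k^2)$ on $S$. So the total field of $\mathrm j_0$ is $\vartheta\psi+O(k^2)$ in $H^1(G_0)$. As $\int_{\partial B}\partial_\nu g=-k^2\int_Bg$, we obtain $T(\mathrm j_0,g)=\vartheta\,\fm(g)+O(k^2\|g\|_{C^1})$. In particular $T(\mathrm j_0,\mathrm j_0)=\vartheta C+O(k^2)$. Write $f=f(0)\mathrm j_0+f_1$, so that $\|f_1\|_{C^1}\lesssim\|\nabla f\|_{C^0}+k^2|f(0)|$, and split $g$ in the same way. Then
$$T(f,g)=f(0)T(\mathrm j_0,g)+g(0)T(\mathrm j_0,f)-f(0)g(0)T(\mathrm j_0,\mathrm j_0)+T(f_1,g_1).$$
Applying \eqref{bdd} to the last term and scaling back gives \eqref{exp}.

Taylor's formula and \eqref{mb} give $\fm(g)=C_mg(\zeta_m)+O(ca^2|g|_2)$. Moreover
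$$f(z_m)g(\zeta_m)+g(z_m)f(\zeta_m)-f(z_m)g(z_m)=f(\zeta_m)g(\zeta_m)+O(a^2|f|_1|g|_1).$$
This proves \eqref{R}.
\end{proof}

\subsection{Reduction to an equation in the whole space}
Let $\cA=\cA_\kappa:H^1(\cO)\to H^1(\cO)'$ be given by
$$\langle\cA u,\varphi\rangle:=\int_\cO(\nabla u\cdot\nabla\varphi-\kappa^2u\varphi)-\int_{\partial\cO}(\cN_\kappa u)\varphi .$$
Its inverse $\cG=\cG_\kappa$ is the convolution with $\Phi_\kappa$, and it maps $L^2(\cO)$ into $H^2(\cO)$, see \cite{CK,Mc}. We introduce a potential and a norm,
$$V:=\sum_m\frac{C_m}{|\omega_m|}\mathbf 1_{\omega_m},\qquad\|u\|_*^2:=\|u\|^2_{H^1(\cO)}+c\rho^{-3}\|u\|^2_{L^2(\omega)},$$
and denote the dual norm by $\|\cdot\|_*'$. The next lemma is proved in the appendix.

\begin{lemma}\label{stab}
Under the assumptions of Theorem \ref{main}, $\cA+V$ is invertible and $\|w\|_*\lesssim\|(\cA+V)w\|_*'$. Under the sector condition in {\rm(A)}, this holds for all $\kappa\le\kappa_{\max}$ as soon as $\sM c$ is below a fixed constant.
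\end{lemma}

Fix a smooth function $\chi$ with $\chi=0$ on $[0,1.2]$ and $\chi=1$ on $[1.8,\infty)$. Put $\chi_m(x):=\chi(|x-z_m|/\rho)$ and
$$H_mg(y):=-\int_{\omega_m}g\,(\Delta+\kappa^2)\big(\chi_m\Phi_\kappa(\cdot,y)\big)\,dx .$$
Define $H_m'$ in the same way with $\rho/2$ in place of $\rho$. Both $H_mg$ and $H'_mg$ are regular waves, holomorphic in the complex ball $|y-z_m|\le\rho/10$. By Green's formula, $H_m$ reproduces the waves regular in $\omega_m$, and $H_m'$ reproduces those regular in $B(z_m,\rho)$. Let $\langle g\rangle_m$ be the mean of $g$ over $\omega_m$. In this complex ball, both operators satisfy
\begin{equation}\label{H}
|\nabla^kHg|\lesssim\rho^{-3/2-k}\|g\|_{L^2(\omega_m)},\qquad|Hg-\langle g\rangle_m|+\rho|\nabla Hg|\lesssim\rho^{-1/2}\|g\|_{H^1(\omega_m)} .
\end{equation}
The first bound follows from the size of the kernel. The second follows from the first, applied to $g-\langle g\rangle_m\mathrm j_0$, and from Poincar\'e's inequality. Define
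$$\langle P^\circ f,g\rangle:=\sum_mT_m^\circ(H_m'f,H_mg),\qquad\text{and, if }t<1,\qquad\langle Pf,g\rangle:=\sum_mT_m(H_m'f,H_mg).$$

Let $w_m$ be the field scattered by $D_m$ when the wave $H_m'u$ hits it. By \eqref{wm}, $Pu=\sum(\Delta+\kappa^2)(\chi_mw_m)$. So the equation $u=U^i-\cG Pu$ reads $u=U^i+\sum\chi_mw_m$. On $B(z_m,\rho)$, such a function equals the \emph{exciting field}
$$u_m:=U^i+\sum_{j\ne m}w_j .$$
Thus $H_m'u=u_m$, and $U^i+\sum w_m$ solves \eqref{pb}. Conversely, Green's formula splits any solution of \eqref{pb} in this way. So \eqref{pb} is equivalent to $u=U^i-\cG Pu$. In the same way, \eqref{FL} is equivalent to $u=U^i-\cG P^\circ u$, with $w_m=Q_m\Phi_\kappa(\cdot,\zeta_m)$.

In the next three estimates, the norms $L^2$ and $H^1$ are taken over $\omega$. By \eqref{H}, Poincar\'e's inequality and $\hat C_m-C_m=O(c^2)$,
\begin{equation}\label{PV}
|\langle(P^\circ-V)f,g\rangle|\lesssim c\rho^{-2}\big(\|f\|_{L^2}\|g\|_{H^1}+\|f\|_{H^1}\|g\|_{L^2}\big)\lesssim(c/\rho)^{1/2}\|f\|_*\|g\|_* .
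\end{equation}
If $t<1$, then \eqref{R} and \eqref{H} give
\begin{align}
|\langle(P-P^\circ)f,g\rangle|&\lesssim\phi\|f\|_{H^1}\|g\|_{H^1}+(a/\rho)^2c\rho^{-3}\|f\|_{L^2}\|g\|_{L^2}\lesssim(a/\rho)^2\|f\|_*\|g\|_*,\label{PP}\\
\|Pf\|_{L^2}&\lesssim c\rho^{-3}\|f\|_{L^2}+\phi\rho^{-1}\|f\|_{H^1}.\label{PL2}
\end{align}
For small $a$, Lemma \ref{stab} therefore holds with $P^\circ$ in place of $V$, and with $P$ if $t<1$. This proves that \eqref{FL} is uniquely solvable, and so is \eqref{pb} if $t<1$.

\subsection{A priori estimates of the exciting fields}

\begin{proposition}\label{apr}
Let $P'$ be $V$ or $P^\circ$, or $P$ if $t<1$. Let $U$ be an entire solution of the Helmholtz equation with $\|U\|_{C^2(\overline\cO)}\lesssim1$, and let $u=U-\cG P'u$. Then
\begin{equation}\label{ap}
c\rho^{-3}\|u\|^2_{L^2(\omega)}+\|u-U\|^2_{H^1(\cO)}\lesssim\sA,\qquad\|u\|^2_{H^1(\tilde\omega)}\lesssim\sM\rho^3+\sA\min\{1,\eta'\}.
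\end{equation}
\end{proposition}

\begin{proof}
By \eqref{H} and \eqref{PP},
\begin{equation}\label{star}
|\langle P'f,g\rangle|\lesssim c\rho^{-3}\|f\|_{L^2(\omega)}\|g\|_{L^2(\omega)}+\phi\|f\|_{H^1(\omega)}\|g\|_{H^1(\omega)} .
\end{equation}
The last term is present only for $P'=P$, and then $\phi\to0$. From $(\cA+P')u=\cA U$ we get $\|u\|_*\lesssim1$. From $(\cA+P')(u-U)=-P'U$ and \eqref{star} we get $\|u-U\|_*^2\lesssim\sM c$. These two bounds prove the first estimate. They also give $X:=\|u\|^2_{H^1(\tilde\omega)}\lesssim\sM\rho^3+\sA$.

By \eqref{star} and the Hahn--Banach theorem, $P'u=q_1+q_2$ with
$$\|q_1\|_{L^2}^2\lesssim c\rho^{-3}\sA,\qquad\|q_2\|^2_{H^1(\cO)'}\lesssim\phi^2X,$$
and $q_2=0$ unless $P'=P$. The function $\cG q_1=U-u-\cG q_2$ is $O(1)$ in $H^1(\cO)$, and its squared $H^2$ norm is $O(c\rho^{-3}\sA)$. Apply \eqref{T} to it and to its gradient. This gives $\|\cG q_1\|^2_{H^1(\tilde\omega)}\lesssim\eta'\sA+\sM\rho^3$. Hence $X\lesssim\sM\rho^3+\eta'\sA+\|q_2\|^2_{H^1(\cO)'}$, and the last term is absorbed.
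\end{proof}

\subsection{Approximation of the far fields. I. The case $t<1$}\label{sep}
Put $W(x):=e^{-i\kappa\hat x\cdot x}$. Let $u_m$ be the exciting fields of \eqref{pb}. Let $Q_m'$ and $v_m$ be the charges and the exciting fields of \eqref{FL} for the incident wave $W$. Thus $W=v_m-\sum_{j\ne m}Q_j'\Phi_\kappa(\cdot,\zeta_j)$ and $Q_j'=-\hat C_jv_j(\zeta_j)$. By \eqref{wm},
$$U^\infty=-\sum_mT_m(u_m,W)=-\sum_mT_m(u_m,v_m)-\sum_jQ_j'\,(u_j-U^i)(\zeta_j).$$
The symmetry of \eqref{FL} gives $\sum Q_j'U^i(\zeta_j)=U^\infty_{FL}$. We obtain the identity
\begin{equation}\label{id}
U^\infty-U^\infty_{FL}=-\sum_mR_m(u_m,v_m).
\end{equation}

Let $u$ and $v$ be the corresponding solutions in the whole space. Let $X$, $Y$ and $Z$ be the larger of the values, for $u$ and for $v$, of
$$\|\cdot\|^2_{H^1(\omega)},\qquad\|\nabla^2\cdot\|_{L^2(\omega)},\qquad c\rho^{-3}\|\cdot\|_{L^2(\omega)},$$
respectively. Derivatives of regular waves are regular waves. So \eqref{H} gives $|u_m|_k\lesssim\rho^{-3/2}\|\nabla^ku\|_{L^2(\omega_m)}$, and the same for $v_m$. By \eqref{R} and \eqref{id},
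$$|U^\infty-U^\infty_{FL}|\lesssim\phi X+a^2ZY .$$
The $H^2$ estimate for $\cG$ and \eqref{PL2} give $Y\lesssim(\sM\rho^3)^{1/2}+Z+\phi\rho^{-1}X^{1/2}$. By \eqref{ap}, $Z^2\lesssim c\rho^{-3}\sA\le c^2\rho^{-3}\sM$. Hence
$$a^2ZY\lesssim\sM ca^2+a^2Z^2+a^2\rho^{-2}\phi^2X\lesssim\sM a^3+\phi\sA\,c/a+\phi X .$$
Finally $\phi X\lesssim\sM a^3+\phi\sA\min\{1,\eta\}$, by \eqref{ap} and $\eta'\approx\eta$. In view of \eqref{agamma}, this proves \eqref{est} for $t<1$.

\subsection{Approximation of the far fields. II. The case $t\ge1$}\label{close}
Now $d\le a\approx\rho$, $\omega_m\subset D_m$ and $\eta\approx(a/d)\eta'$. Since $c\ge a^2$ and $s\le2+\beta$,
\begin{equation}\label{vol}
\sM a^3\lesssim(c/a)\sA\lesssim\eta'\sA .
\end{equation}
Put $G:=\cO\setminus\overline D$ and $\Lambda:=a^{-\beta}=c/a^2$, and let $\lambda:=\lambda_m$ on $\partial D_m$. The problem \eqref{pb} asks for $u\in H^1(G)$ such that
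$$\fb(u,\varphi):=\int_G(\nabla u\cdot\nabla\varphi-\kappa^2u\varphi)-\int_{\partial D}\lambda u\varphi-\int_{\partial\cO}(\cN_\kappa u)\varphi=\langle\cA U^i,\varphi\rangle .$$
The right-hand side involves only the trace of $\varphi$ on $\partial\cO$. The problem is Fredholm of index zero. We use the norms
\begin{gather*}
\|w\|_\#^2:=\|w\|^2_{H^1(G)}+\Lambda\|w\|^2_{L^2(\partial D)},\qquad\|w\|_\flat^2:=\|w\|^2_{L^2(G)}+\|w\|^2_{L^2(\partial\cO)},\\
\tn f^2:=\|\nabla f\|^2_{L^2(D)}+\Lambda^2\|f\|^2_{L^2(D)} .
\end{gather*}
The quantities $a\|f\|^2_{L^2(\partial D_m)}$, $\|f\|^2_{L^2(D_m)}$ and $\|f\|^2_{L^2(\omega_m)}$ are comparable up to $O(a^2\|\nabla f\|^2_{L^2(D_m)})$. Together with \eqref{T}, this gives for $f\in H^1(\cO)$
\begin{gather}
\|f\|_\#\lesssim\|f\|_*,\qquad\tn f^2\lesssim\|f\|^2_{H^1(D)}+\frac ca\,c\rho^{-3}\|f\|^2_{L^2(\omega)},\label{n1}\\
\Lambda\|f\|^2_{L^2(\partial D)}\lesssim\eta'\|\nabla f\|^2_{L^2(\cO)}+\sM c\|f\|^2_{L^2(\cO)} .\label{n2}
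\end{gather}

\begin{lemma}\label{ext}
The harmonic extension $\sE w$ of $w\in H^1(G)$ into $D$ satisfies
\begin{equation}\label{E}
\|\nabla\sE w\|^2_{L^2(D)}\lesssim\frac ad\|\nabla w\|^2_{L^2(G)},\qquad\tn{\sE w}^2\lesssim\frac ad\|w\|_\#^2 .
\end{equation}
Moreover, with $\alpha:=0$ under {\rm(B)} and {\rm(C)},
\begin{equation}\label{Gar}
\|w\|_\#^2\lesssim\Re\big(e^{i\alpha}\fb(w,\bar w)\big)+O(\|w\|_\flat^2).
\end{equation}
\end{lemma}

\begin{proof}
Scale $D_m$ to $B_m$. Moving $\partial B_m$ along a smooth transversal field gives an exterior collar that is bi-Lipschitz equivalent to $\partial B_m\times[0,1]$, with constants controlled by the Lipschitz character, see \cite{HMT}. A sub-collar of thickness $\approx d/a$ stays within $d/2a$ of $B_m$. These sub-collars are disjoint in the original scale. Stretching a sub-collar to the full collar multiplies the Dirichlet integral by $O(a/d)$. The full collar is connected, so the Poincar\'e and trace inequalities on it bound the trace of $w$ in $H^{1/2}(\partial B_m)$ modulo constants. This proves the first bound in \eqref{E}. The second follows from it and from $\Lambda a\le1$.

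Under (A), \eqref{Gar} is immediate from the properties of $\cN_\kappa$. Under (B) and (C), apply \eqref{T} to $\sE w$. As $\sM a^3\to0$, we get $\|\sE w\|^2_{L^2(\cO)}\lesssim\|w\|^2_{L^2(G)}+N^{2/3}a^2\|\nabla\sE w\|^2_{L^2(\cO)}$. Then \eqref{n2} and \eqref{E} give
$$\Lambda\|w\|^2_{L^2(\partial D)}\lesssim\eta\|\nabla w\|^2_{L^2(G)}+\sM c\|w\|^2_{L^2(G)},$$
with a constant independent of $\lambda_+$. Here $\eta\lesssim1$, $\sM c\lesssim1$ and $\lambda_+\eta$ is small. This proves \eqref{Gar}.
\end{proof}

\subsubsection{The case $t+\frac23\sigma\ge2-\beta$}
Since $\gamma>0$, we have $\sM c\to0$ and $a^\gamma\approx\sM c$. By \eqref{H} and \eqref{ap}, $|U^\infty_{FL}|\le\sum|Q_m|\lesssim\sM c$. It remains to solve \eqref{pb} and to prove the same bound for $U^\infty$.

Let $u$ be a solution and $w=u-U^i$. Then $\fb(w,\varphi)=\int_{\partial D}\varphi\,(\partial_\nu+\lambda)U^i$, so $|\fb(w,\bar w)|\lesssim(\sM c)^{1/2}\|w\|_\#$. Green's formula $w(x)=\int_{\partial D}u\,(\partial_\nu+\lambda)\Phi_\kappa(x,\cdot)$ gives
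\begin{equation}\label{L1}
\|w\|_{L^1(G)}+\|w\|_{L^2(\partial\cO)}+|U^\infty|\lesssim\Lambda\|u\|_{L^1(\partial D)}\lesssim\sM c+(\sM c)^{1/2}\|w\|_\# .
\end{equation}
The function $|w|^2\mathbf 1_G$ has total variation $O(\|w\|_\#^2)$ in $\mathbb R^3$. The Sobolev inequality for functions of bounded variation therefore gives $\|w\|_{L^3(G)}\lesssim\|w\|_\#$, however narrow the gaps are. Combining $\|w\|_{L^2}\le\|w\|_{L^1}^{1/4}\|w\|_{L^3}^{3/4}$ with \eqref{L1}, we get for each $\epsilon>0$ and small $a$
$$\|w\|_\flat\le\epsilon\|w\|_\#+O_\epsilon(\sM c).$$
Now \eqref{Gar} gives $\|w\|_\#^2\lesssim\sM c$, and \eqref{L1} gives $|U^\infty|\lesssim\sM c$. With no incident wave, the same argument gives $w=0$. So \eqref{pb} is uniquely solvable.

\subsubsection{The case $t+\frac23\sigma<2-\beta$}\label{small}
Here we use only that $\eta$ is below a fixed constant. For $f,g\in H^1(\cO)$ define the symmetric form
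$$r(f,g):=\fb(f,g)-\langle(\cA+V)f,g\rangle=-\int_D(\nabla f\cdot\nabla g-\kappa^2fg)-\sum_m\Big(\lambda_m\int_{\partial D_m}fg+C_m\langle fg\rangle_m\Big).$$
In the sum, split $f$ and $g$ into their means over $\omega_m$ and the remainders. Use the Poincar\'e and trace inequalities, the bound $ca^{-1/2}|\langle f\rangle_m|\lesssim\Lambda\|f\|_{L^2(D_m)}$, and $C_m+\lambda_m|\partial D_m|=O(c^2/a)$. Together with \eqref{PV}, this gives
\begin{equation}\label{r}
|r(f,g)|+|\langle(P^\circ-V)f,g\rangle|\lesssim\tn f\,\tn g .
\end{equation}

We first prove stability. Given $w\in H^1(G)$, let $\xi$ solve $\langle(\cA+V)\xi,\varphi\rangle=\int_G\bar w\varphi+\int_{\partial\cO}\bar w\varphi$. By Lemma \ref{stab}, $\|\xi\|_*\lesssim\|w\|_\flat$. Interior regularity gives $\|\xi\|^2_{H^2(\cO')}\lesssim ca^{-3}\|w\|_\flat^2$. Then \eqref{T}, \eqref{vol} and \eqref{n1} give $\tn\xi^2\lesssim\eta'\|w\|_\flat^2$. Taking $\varphi=\sE w$ and using \eqref{E}, we find
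\begin{equation}\label{dual}
\|w\|_\flat^2=\fb(w,\xi)-r(\sE w,\xi)\le|\fb(w,\xi)|+O\big(\eta^{1/2}\|w\|_\#\|w\|_\flat\big).
\end{equation}
For small $\eta$, \eqref{Gar} and \eqref{dual} show that $\|w\|_\#\lesssim\sup_\varphi|\fb(w,\varphi)|/\|\varphi\|_\#$. In particular \eqref{pb} has a unique solution $u$.

Define $v=U^i-\cG Vv$, $v'=W-\cG Vv'$ and $v^\circ=U^i-\cG P^\circ v^\circ$. Let $U^\infty_V$ be the far field of $v-U^i$. By \eqref{ap}, \eqref{vol} and \eqref{n1},
\begin{equation}\label{v}
\tn v^2+\tn{v'}^2+\tn{v^\circ}^2\lesssim\eta'\sA .
\end{equation}
The difference $e:=u-v$ satisfies $\fb(e,\varphi)=-r(v,\varphi)$ for all $\varphi\in H^1(\cO)$. Stability, \eqref{E} and \eqref{dual} give
\begin{equation}\label{e}
\|e\|_\#^2\lesssim\eta\sA,\qquad\tn{\sE e}^2\lesssim\frac ad\,\eta\sA,\qquad\|e\|_\flat^2\lesssim\eta^2\sA .
\end{equation}
The far field of a wave $w$ that is radiating near $\partial\cO$ is $\langle\cA W,w\rangle$. Also $\cA W=(\cA+V)v'$. Hence
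\begin{align}
U^\infty-U^\infty_V&=\langle(\cA+V)v',\sE e\rangle=-r(v,v')-r(\sE e,v'),\label{d1}\\
U^\infty_{FL}-U^\infty_V&=\langle(\cA+V)(v^\circ-v),v'\rangle=-\langle(P^\circ-V)v^\circ,v'\rangle .\label{d2}
\end{align}
By \eqref{r}, \eqref{v} and \eqref{e}, the first difference is $O(\eta\sA)$ and the second is $O(\eta'\sA)$. Since $\eta\sA\lesssim a^\gamma$, Theorem \ref{main} is proved. \qed

\section{Proof of Theorem \ref{lower}}

All the bodies in this section satisfy $B_m=-B_m$, so $\zeta_m=z_m$. We write $C$ for their common capacity. We fix a small $\epsilon>0$ and then let $a\to0$. Implied constants do not depend on $\epsilon$, except in $\approx_\epsilon$.

\subsection{Reductions and the geometry of the examples}
We may assume $s\le2-b$. Indeed, let $s>2-b$. If $\gamma=3-s$, take an example of type $(\beta,2-b,s/3,2-b)$. Its exponent is $3-s$, and its bodies are at distances at least of order $a^{s/3}$. If $\gamma<3-s$, take an example of type $(\beta,2-b,t,\min\{\sigma,2-b\})$, whose exponent is $\gamma$. In both cases the example is also of type $(\beta,s,t,\sigma)$.

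The case $\gamma=3-s$ is treated in Section \ref{case1}. In the remaining cases $\gamma<3-s$, which forces $s<3\min\{t,1\}$. We then choose a \emph{group} of $n_*\le8a^{-\sigma}$ bodies, and place
$$J:=\max\{1,\lfloor\epsilon a^{-s}/n_*\rfloor\}$$
copies of it on a cubic lattice of step $\approx J^{-1/3}$ in $\Omega$. Thus $\frac\epsilon2a^{-s}\le M=Jn_*\le8a^{-s}$. Each group below has diameter $O(n_*^{1/3}\ell)$, where $\ell\approx_\epsilon a^{\min\{t,1\}}$ is the least distance between two centres. As $M\ell^3\to0$, this diameter is $o(J^{-1/3})$. A ball of radius $R$ meets $O(1+JR^3)$ groups, so item 4 of Definition \ref{def} holds.

Put $\Sigma_k:=\max_m\sum_{j\ne m}|z_m-z_j|^{-k}$. The other groups contribute $O(M)$ to $\Sigma_1$ and $\Sigma_2$, and $O(M\log2M)$ to $\Sigma_3$. We always have $\Sigma_4\lesssim\ell^{-4}$.

\subsection{Weakly coupled bodies}
Until Section \ref{case4} we take $\lambda_m=-2a^{-\beta}$ and write $\mu=a\lambda_m$.

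\begin{lemma}\label{weak}
Let the centres be $\ell$-separated, $\ell\lesssim1$, with $a/\ell+c\Sigma_1+a^3\Sigma_3\lesssim\epsilon$. Put $F:=1+c\Sigma_2$. Then \eqref{pb} and \eqref{FL} are uniquely solvable and \eqref{id} holds. For either problem and any incident plane wave $U$, the exciting fields satisfy, on $B(z_m,\ell/4)$ and for $k=1,2$,
\begin{gather*}
u_m=U+O(\epsilon),\qquad|\nabla u_m|\lesssim F,\\
\nabla^ku_m=\nabla^kU-C\sum_{j\ne m}U(z_j)\nabla^k\Phi_\kappa(\cdot,z_j)+O\big(\epsilon c\Sigma_{k+1}+a^3F\Sigma_{k+2}\big).
\end{gather*}
\end{lemma}

\begin{proof}
The impedance is real, so \eqref{pb} is uniquely solvable \cite{Mc}. The system \eqref{FL} is diagonally dominant. The proof of \eqref{id} is algebraic and applies here.

Let $x_k$ be the largest value of $|\nabla^ku_m|$ on the balls $B(z_m,\ell/4)$. By \eqref{H} at the scale $\ell$, we have $|u_m|_{k+i}\lesssim\ell^{-i}x_k$. Apply \eqref{R} with $g=\nabla_x^k\Phi_\kappa(x,\cdot)$. For $j\ne m$, $k\le2$ and $x\in B(z_m,\ell/4)$, this gives
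$$\big|\nabla^k\big(w_j+Cu_j(z_j)\Phi_\kappa(\cdot,z_j)\big)(x)\big|\lesssim\frac{\epsilon cx_0}{|z_m-z_j|^{k+1}}+\frac{a^3(x_0+x_1)}{|z_m-z_j|^{k+2}} .$$
Summing over $j$ with $k=1$, we get $x_1\lesssim1+Fx_0$. With $k=0$ we get $|u_m-U|\lesssim\epsilon x_0+a^3\Sigma_2(x_0+x_1)$. Now $\Sigma_2\lesssim\Sigma_3$ and $\Sigma_2^2\le\Sigma_1\Sigma_3$, so $a^3\Sigma_2F\lesssim\epsilon$. Hence $x_0\lesssim1$ and $u_m=U+O(\epsilon)$. The other claims follow by summation.
\end{proof}

For a ball, $T_m$ is diagonal in spherical harmonics. Split $f$ and $g$ into their parts of degree $0$, of degree $1$, and of higher degree. Use \eqref{R} for the first part and \eqref{bdd} for the last. This gives
\begin{equation}\label{ball}
R_m(f,g)=a^3\big(\alpha_0fg+\alpha_1\nabla f\cdot\nabla g\big)(z_m)+O\big(a^5([f]+|f|_2)([g]+|g|_2)\big),
\end{equation}
where $\alpha_0=O(1)$. The static total field of $y_3$ outside the unit ball is $y_3+\frac{1+\mu}{2-\mu}\,y_3/|y|^3$. So $\alpha_1=-4\pi\frac{1+\mu}{2-\mu}+o(1)$, and $|\alpha_1|\approx1$ for our $\mu$. Under Lemma \ref{weak} we have $a|u_m|_2\lesssim\epsilon F$. The remainder in \eqref{ball} is then $O(\epsilon^2a^3F^2)$ for the exciting fields.

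\subsubsection{The case $\gamma=3-s$}\label{case1}
Place $M=\max\{1,\lfloor\epsilon'a^{-s}\rfloor\}$ balls on a cubic lattice of step $\approx\epsilon M^{-1/3}$, inside a ball of radius $\epsilon$ in $\Omega$. Since $s\le2-b$, we can choose $\epsilon'=\epsilon'(\epsilon)$ so that $c\Sigma_1+c\Sigma_2\le\epsilon$. Also $a^3\Sigma_3\to0$. Lemma \ref{weak} gives $\nabla u_m=\nabla U^i+O(\epsilon)$ and $\nabla v_m=\nabla W+O(\epsilon)$. By \eqref{id} and \eqref{ball},
$$|U^\infty-U^\infty_{FL}|=Ma^3\,\big|\alpha_0+\alpha_1\kappa^2\hat x\cdot\theta+O(\epsilon)\big| .$$
For one of the two directions $\hat x=\pm\theta$, this is $\gtrsim Ma^3\approx_\epsilon a^\gamma$.

\subsubsection{The case $t<1$, $\beta<1$ and $t+\frac23\sigma>1$}
The group is a cubic array of $n^3$ balls with step $\ell=3a^t$, where
$$n:=\max\big\{2,\ \lfloor\min\{a^{-\sigma/3},(\epsilon\ell/c)^{1/2}\}\rfloor\big\}.$$
Then $c\Sigma_1\lesssim cn^2/\ell+Mc\lesssim\epsilon$ and $a^3\Sigma_3\to0$. Put $F_0:=cn/\ell^2$. We have
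$$Ma^3F_0^2=Mc\,(a/\ell)^3\,cn^2/\ell\approx_\epsilon a^\gamma .$$
As $\gamma<3-s$, it follows that $F_0\to\infty$, and so $F\lesssim F_0$. Let $\mathbf F_m:=\sum_j\nabla\Phi_0(z_m,z_j)$, where $j\ne m$ runs over the group of $m$. The incident wave, the other groups, and the replacement of $U(z_j)\nabla\Phi_\kappa$ by $U(z_m)\nabla\Phi_0$ each contribute $O(1)$ to the gradient in Lemma \ref{weak}. Thus
$$\nabla u_m(z_m)=-CU^i(z_m)\mathbf F_m+O(\epsilon F_0),\qquad\nabla v_m(z_m)=-CW(z_m)\mathbf F_m+O(\epsilon F_0).$$
In a group with centre $z$, symmetrization gives
$$-\sum_m(z_m-z)\cdot\mathbf F_m=\frac12\sum_{m\ne j}\Phi_0(z_m,z_j)\gtrsim\frac{n^5}\ell .$$
By the Cauchy--Schwarz inequality, $\sum|\mathbf F_m|^2\gtrsim n^5/\ell^4$ in each group. For $\hat x=\theta$ we have $U^iW=1$. Then \eqref{id} and \eqref{ball} give
$$|U^\infty-U^\infty_{FL}|\ge|\alpha_1|a^3C^2\sum_m|\mathbf F_m|^2-O(\epsilon Ma^3F_0^2)\gtrsim Ma^3F_0^2 .$$

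\subsubsection{The case $\beta\ge1$, or $t<1$ and $t+\frac23\sigma\le1$}
We need a body with a quadrupole moment. Up to a fixed dilation, take $B=\{r<1+\epsilon_1P_2\}$, where $P_2$ is the second Legendre polynomial of $y_3/r$ and $\epsilon_1$ is a small constant. By symmetry and \eqref{mb},
$$\fm(g)=Cg(z_m)+q\,\partial_3^2g(z_m)+O(ca^2|g|_0+ca^3|g|_3)$$
for regular waves $g$, with a number $q=O(ca^2)$. We claim that $|q|\approx ca^2$.

Work at unit scale, with $\mu<0$. Since $\psi(x)=1-\fm(\Phi_0(x,\cdot))$, the coefficient of $P_2r^{-3}$ in $\psi$ is $-q/2\pi$. Put $A=|\mu|/(1+|\mu|)$ and
$$\tilde\psi:=1-\frac Ar-\epsilon_1A\,\frac{2-\mu}{3-\mu}\,\frac{P_2}{r^3}.$$
In $(\partial_\nu+\mu)\tilde\psi$ on $\partial B$, the terms of order $0$ and $1$ in $\epsilon_1$ cancel. What remains is $O(\epsilon_1^2A(1+|\mu|))$. On the other hand, $-(\partial_\nu+\mu)r^{-1}\gtrsim1+|\mu|$ on $\partial B$. The maximum principle gives $|\psi-\tilde\psi|\lesssim\epsilon_1^2A/r$, uniformly in $\mu$. Projecting on $P_2$ proves the claim for small $\epsilon_1$, which we fix before $\epsilon$.

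The group consists of two such bodies whose centres differ by $\ell e_3$. We take $\ell=3a^t$ if $t<1$, and $\ell=a/\epsilon$ otherwise. Then $Mc^2a^2\ell^{-3}\approx_\epsilon a^\gamma$. As $\gamma<3-s$, we have $a^3=o(c^2a^2\ell^{-3})$, and in particular $c\ell^{-3}\to\infty$. The other groups contribute $o(\ell^{-3})$ to $\Sigma_3$, and $F\lesssim1+c\ell^{-2}$. Since $c\ge a^2$, Lemma \ref{weak} gives
$$\partial_3^2u_m(z_m)=-\frac{C}{2\pi\ell^3}\big(U^i(z_m)+O(\epsilon)\big),\qquad|u_m|_3\lesssim c\ell^{-4},$$
and the same for $v_m$ with $W$. Moreover $a^3F^2\lesssim\epsilon c^2a^2\ell^{-3}$. For $\hat x=\theta$, \eqref{exp} and \eqref{id} now give
$$U^\infty-U^\infty_{FL}=\frac{MqC}{\pi\ell^3}\big(1+O(\epsilon)\big),$$
whose modulus is $\approx_\epsilon a^\gamma$.

\subsection{Nearly touching bodies: the case $t\ge1$ and $\beta<1$}\label{case4}
Let $\lambda_m=-\lambda_0a^{-\beta}$, with any fixed $\lambda_0>0$. The group is a cubic array of $n^3$ cubes of side $a$, separated by gaps of width $h$, where
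$$h:=\max\big\{\min\{a^t,\epsilon a\},\ 4c/\epsilon\big\},\qquad n:=\max\big\{2,\ \lfloor\min\{a^{-\sigma/3},(\epsilon h/c)^{1/2}\}\rfloor\big\}.$$
We apply Section \ref{small} with $\sM=M$, $N=n^3$ and $d=h$, as Section \ref{not} allows. We have
$$\eta=cn^2/h\le\epsilon,\qquad\eta'\lesssim\epsilon\eta,\qquad\sA=Mc\lesssim\epsilon,\qquad\eta\sA\approx_\epsilon a^\gamma .$$
So Lemma \ref{stab} applies and both problems are uniquely solvable.

Take $\hat x=\theta$, so that $W=\overline{U^i}$. As $V$ is real, $\bar v-v'$ solves the Schr\"odinger problem with the incident wave $(\cG-\overline\cG)V\bar v$. This wave is entire, and its $C^2$ norm is $O(\|Vv\|_{L^1})=O(\sA)$. As in \eqref{v}, we get $\tn{\bar v-v'}\lesssim\sA(\eta'\sA)^{1/2}$. The form $r$ is real, so $-r(\sE e,\bar v)$ is the complex conjugate of $\fb(e,\bar e)$. By \eqref{r} and \eqref{v}--\eqref{d2},
$$\Re(U^\infty-U^\infty_{FL})=\Re\,\fb(e,\bar e)+O(\epsilon\eta\sA).$$
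By \eqref{Gar} and \eqref{e}, it is enough to prove $\|e\|_\#^2\gtrsim\eta\sA$.

In the convex hull of each group, let $\varphi_0$ be the distance to the boundary of the hull divided by $na$. Put $\varphi_0=0$ elsewhere, and $\varphi=\varphi_0\overline{U^i}$. The hulls lie in $\tilde\omega$, and their part in $G$ has volume $O(Ma^2h)$. Hence
$$\|\varphi\|_\#^2\lesssim\frac{Mh}{n^2}+Mc\lesssim\frac{\sA}\eta,\qquad\Lambda\int_{\partial D}\varphi_0\gtrsim\sA .$$
Since $\varphi$ vanishes on $\partial\cO$,
$$-\fb(e,\varphi)=\fb(v,\varphi)=\lambda_0\Lambda\int_{\partial D}\varphi_0+\lambda_0\Lambda\int_{\partial D}(v-U^i)\varphi+\int_G(\nabla v\cdot\nabla\varphi-\kappa^2v\varphi).$$
By \eqref{n2} and \eqref{ap}, $\Lambda\|v-U^i\|^2_{L^2(\partial D)}\lesssim\epsilon\sA$. By \eqref{ap} and \eqref{vol}, $\|v\|^2_{H^1(\tilde\omega)}\lesssim\epsilon\eta\sA$. So the last two terms are $O(\epsilon^{1/2}\sA)$. Therefore $|\fb(e,\varphi)|\gtrsim\sA$, and $\|e\|_\#^2\gtrsim\sA^2/\|\varphi\|_\#^2\gtrsim\eta\sA$. This completes the proof of Theorem \ref{lower}. \qed

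\medskip
For $1<t<2-\beta$, the least distance in this example is exactly $a^t$ when $a$ is small. The estimate \eqref{r} remains true when $\hat C_m$ is replaced by $-\lambda_m|\partial D_m|$. So the lower bound also holds for the system of \cite{CS}, for every $\lambda_0>0$.

\section{Justification of Remarks \ref{rem1} and \ref{rem2}}

\subsection{Remark \ref{rem1}}
Using $z_m$ in place of $\zeta_m$ changes $T_m^\circ(f,g)$ by $O(ca(|f|_0|g|_1+|f|_1|g|_0))$. Using $-\lambda_m|\partial D_m|$ in place of $\hat C_m$ adds $O(c^2a^{-1}|f|_0|g|_0)$. The first change leaves \eqref{PV} valid. The second adds $O((c/a)\|f\|_*\|g\|_*)$ to it, which is small for $\beta<1$. So Proposition \ref{apr} and \eqref{id} still hold.

For $t<1$, in the notation of Section \ref{sep}, the two changes add to the error
$$O\big((\sA c/a)^{1/2}(\phi X)^{1/2}\big)\qquad\text{and}\qquad O(\sA c/a),$$
respectively. Since $\phi X\lesssim a^\gamma$, the remark follows. For $t\ge1$, \eqref{r} remains valid and nothing is added.

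\subsection{Remark \ref{rem2}}
Take a cubic array of $n^3$ identical balls with step $\ell$, where $6\kappa n\ell\le1$. Let $\mathbf S$ be the matrix with entries $\Phi_\kappa(z_m,z_j)$ for $m\ne j$ and zero diagonal, and put $\varsigma:=n^2/\ell$. By Schur's inequality, its eigenvalues $\tau_j$ satisfy $\sum|\tau_j|^2\le\sum|\mathbf S_{mj}|^2\lesssim\varsigma^2$. The trace $\sum\tau_j^3$ of $\mathbf S^3$ is a sum over triangles. Each term has as its argument $\kappa$ times the perimeter. Hence
$$\Re\sum\tau_j^3\gtrsim\varsigma^3,\qquad\Im\sum\tau_j^3\gtrsim\kappa n\ell\,\varsigma^3 .$$
So some eigenvalue has $|\tau|\approx\varsigma$. If $n\ell\approx1$, some eigenvalue has $|\Im\tau|\approx|\tau|\approx\varsigma$. The system \eqref{FL} is singular when $\hat C_m=-1/\tau$. For a ball, $C_m=-4\pi a^2\lambda_m/(1-a\lambda_m)$. So if $\varsigma\approx K/c$ with $K$ fixed, this happens for $\lambda_m=(1+o(1))/(4\pi a^2\tau)$, and then $|\lambda_{m,0}|\approx1/K$.

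If $s\ge2-\beta$, take $n\ell$ equal to a small constant and $n^3\approx K/c$. The cluster has the required type, with any $K$ if $s>2-\beta$. Since $|\Im\lambda_m|\approx|\lambda_m|$, the sector condition of (A) holds with a suitable $\alpha$. If $t\le1$ and $t+\frac23\sigma>2-\beta$, take $\ell=3a^t$ and $n\approx(K\ell/c)^{1/2}$. Then $n^3=o(a^{-\sigma})$ and $n\ell\to0$, for any $K$.

\section{Appendix: Proof of Lemma \ref{stab}}

The operator $\cA+V$ is Fredholm of index zero, so it is enough to estimate a solution of $(\cA+V)w=F$. We write $H^1=H^1(\cO)$.

\medskip\noindent\emph{Condition} (B). By \eqref{T} and $\eta'+\sM c\lesssim1$, the norm $\|\cdot\|_*$ is equivalent to that of $H^1$. By \eqref{T} and \eqref{cap}, the norm of $V:H^1\to(H^1)'$ is $O(\lambda_+(\eta'+\sM c))$, with a constant independent of $\lambda_+$. This is small, and a Neumann series applies.

\medskip\noindent\emph{Condition} (C). The two norms are again equivalent. Let $V_L$ be the average of $V$ over each cube $I$ of side $L$ in the tiling. Then $|V_L|\lesssim\sM c\lesssim1$, and $\Im V_L\le0$ by \eqref{cap}. Also $\|V_L\|_{L^{3/2}(I)}\le\|V\|_{L^{3/2}(I)}\lesssim\eta'$. With $f_I$ the mean of $f$ over $I$, it follows that
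$$\int_I(|V|+|V_L|)|f-f_I|^2\lesssim\eta'\|\nabla f\|^2_{L^2(I)},\qquad\int_I(|V|+|V_L|)|f_I|^2\lesssim\|f\|^2_{L^2(I)} .$$
As $V-V_L$ has mean zero on each cube, its norm from $H^1$ to $(H^1)'$ is $O(\sqrt{\eta'})$, which tends to zero. So we may replace $V$ by $V_L$.

Suppose the estimate fails. Then there are sequences with $w_n=\cG_{\kappa_n}(F_n-V_nw_n)$, $\|w_n\|_{H^1}=1$ and $F_n\to0$, where $V_n$ is bounded and $\Im V_n\le0$. Along a subsequence, $\kappa_n\to\kappa\ge\delta$, $V_n\to V_\infty$ weakly-$*$ in $L^\infty$, and $w_n\to w$ in $L^2$. By the equation, $w_n\to w$ in $H^1$. So $w\ne0$ is a radiating solution of $(\Delta+\kappa^2-V_\infty)w=0$ with $\Im V_\infty\le0$. This contradicts Rellich's lemma and unique continuation \cite{CK}.

\medskip\noindent\emph{Condition} (A). By Lemma \ref{one}, $e^{i\alpha}(\cA_0+V)$ is coercive for $\|\cdot\|_*$. So $\mathcal R:=(\cA_0+V)^{-1}$ is uniformly bounded from $\|\cdot\|_*'$ to $\|\cdot\|_*$. The operator $\mathcal K_\kappa:=\cG_\kappa-\cG_0$ has a Lipschitz kernel whose second derivatives are $O(|x-y|^{-1})$. It is therefore compact from $(H^1)'$ to $H^1$, bounded from $L^1$ to $H^1$, and entire in $\kappa$.

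First let $\sM c\lesssim1$. By the Riesz theorem, $F=F_1+F_2$ with $\|F_1\|_{(H^1)'}+\|F_2\|_{L^1}\lesssim\|F\|_*'$. The equation reads $(\cA_0+V)w=F+\cA_0\mathcal K_\kappa(F-Vw)$. Hence
$$\|w\|_*\lesssim\|F\|_*'+\|Vw\|_{L^1}\lesssim\|F\|_*'+(\sM c)^{1/2}(c\rho^{-3})^{1/2}\|w\|_{L^2(\omega)} .$$
If $\sM c$ is small, the last term is absorbed. If instead $\beta\le1$ and $\Im\lambda_{m,0}\ge\lambda_-$, then $|C_m|\approx a^2|\lambda_m|$ gives $\int_{\partial D_m}|\psi_m|^2\gtrsim a^2$. So $-\Im C_m\gtrsim c$ by \eqref{cap}. The imaginary part of $\langle F,\bar w\rangle$ then gives $c\rho^{-3}\|w\|^2_{L^2(\omega)}\lesssim\|F\|_*'\|w\|_*$, and the estimate follows again.

In general, $\cA_\kappa=\cG_\kappa^{-1}$ extends holomorphically to a fixed compact connected neighbourhood $\mathcal U$ of $[0,\kappa_{\max}]$. The operator $\mathcal L_\kappa:=\cA_\kappa-\cA_0=-\cA_0\mathcal K_\kappa\cA_\kappa$ is compact there, and $\mathcal L_0=0$. The equation becomes $(I+\mathcal R\mathcal L_\kappa)w=\mathcal RF$, and $\|w\|_*\lesssim\|F\|_*'+\|w\|_{H^1}$. So it is enough to bound the inverse of $I+\mathcal R\mathcal L_\kappa$ on $H^1$. For small $\kappa$ this is a Neumann series.

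Otherwise, choose an orthogonal projection $\Pi$ of finite rank, independent of the cluster, such that $\|\mathcal R\mathcal L_\kappa(I-\Pi)\|\le1/2$ on $\mathcal U$. Then
$$I+\mathcal R\mathcal L_\kappa=\big(I+\mathcal R\mathcal L_\kappa(I-\Pi)\big)(I+Y_\kappa\Pi),\qquad Y_\kappa:=\big(I+\mathcal R\mathcal L_\kappa(I-\Pi)\big)^{-1}\mathcal R\mathcal L_\kappa .$$
By Cramer's rule, the inverse has norm $O(1/|\mathcal D(\kappa)|)$, where $\mathcal D(\kappa):=\det(I+\Pi Y_\kappa\Pi)$. The functions $\mathcal D$ are holomorphic and uniformly bounded on $\mathcal U$, and $\mathcal D(0)=1$. By Montel's theorem they form a normal family, and no limit vanishes identically. By Hurwitz's theorem, each has at most $n_0$ zeros in a fixed smaller neighbourhood of $[0,\kappa_{\max}]$. For the same reason, $|\mathcal D(\kappa)|$ is uniformly bounded below at the points of $[0,\kappa_{\max}]$ at distance at least $\delta$ from these zeros. We take for $\mathcal Z$ the set of their real parts. \qed

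\end{document}
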